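\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\fin}{\hspace{5mm}$\square$}
\newcommand{\heading}[1]{\bigskip\noindent{\bf #1}\par\nopagebreak\bigskip}
\newcommand{\statement}[2]{\medskip\noindent{\bf #1.} {\em #2}\par\medskip}
\newcommand{\pf}[1][Proof]{\noindent{\em #1.} }
\renewcommand{\refname}{\normalsize References}

\begin{document}
\title{\large A SHORT PROOF OF THE TANIYAMA--YASUHARA THEOREM\\
ON LOCAL MOVES OF SPATIAL GRAPHS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
\begin{quote}
\begin{center}A{\sc bstract}\end{center}
Taniyama and Yasuhara proved that the $A_k$-equivalence classes inside an
$A_{k-1}$-equivalence class of spatial graphs form an abelian group, and
that they are separated by finite type invariants of order $(1;k)$.
We give a short proof that needs no calculus of bands or claspers.
The space of embeddings of finitely many arcs in the $3$-sphere is simply
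connected. It follows that, up to $A_k$-equivalence, the result of an
$A_{k-1}$-move depends only on which move it is and on how its strings lie
in the abstract graph. The $A_{k-1}$-moves therefore act on the
$A_k$-equivalence classes by commuting maps, and both results follow.
\end{quote}}

\heading{Introduction}

K. Habiro's $C_k$-moves are higher order versions of the crossing change.
Two oriented knots are $C_k$-equivalent exactly when no Vassiliev invariant
of order less than $k$ tells them apart \cite{Gou}, \cite{Hab}.
This fails for links, and K. Taniyama and A. Yasuhara \cite{TY} found a
substitute that is valid for the embeddings of any finite graph.
They introduced $A_k$-moves, of which $C_k$-moves are a special case, and
finite type invariants of order $(n;k)$. Their main theorem says that, within
one $A_{k-1}$-equivalence class, the $A_k$-equivalence invariants of order
$(1;k)$ are complete (Theorem 1.1). Behind it is an abelian group structure
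on the set of $A_k$-equivalence classes (Theorem 1.2).
We give a simpler proof of both theorems, for all graphs and all choices
made in the definition of the moves.

The proof in \cite{TY} first converts a sequence of moves into a single band
sum. It then shows that four moves on bands preserve the $A_k$-equivalence
class. These are used in three further geometric arguments, which show that
the sum is well defined, that inverses exist, and that the unit can be
changed. The closest earlier work is \cite[Theorems 4.3 and 4.7]{Hab}, on
$C_k$-moves of links. There a list of moves on claspers shows that homotopic
claspers have equivalent effects, so that an abelian group maps onto the set
of classes; see \cite[Theorem 2.1]{BDMV} for a recent summary.
The treatment of knots in \cite{TY2} and its simplification in \cite{Yas}
also proceed by moves on bands.

Our proof differs in two ways. First, we keep the ball of a move still and
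let the graph move. Since the space of arcs in $S^3$ is simply connected,
the strings in the ball can be kept still as well (Lemma 2.1). The ball is a
neighbourhood of a tree, and the only thing that can happen is that a strand
crosses this tree. That is an $A_k$-move by definition (Lemma 2.2). Twists of
bands, crossings between bands and exchanges of their ends never have to be
considered. Second, we regard moves as maps on the set of classes. These maps
commute and act transitively, and this alone makes them a group. No normal
form, construction of inverses or change of unit is needed.

For $C_k$-moves of links, the statement of Lemma 2.2 is essentially contained
in \cite[Theorem 4.3]{Hab}; what we add is its proof. Our tree is the core of
the bands of \cite{TY}, or of a tree clasper. Keeping one move out of the way
of another is an idea used in \cite[Lemma 2.3]{TY}, and replacing short arcs
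by tangent vectors is a standard device. From the literature we use only
general position and two classical theorems on isotopies, stated in Section 2.

\heading{1. $A_k$-Moves and Finite Type Invariants}

The definitions in this section are those of \cite{TY}. Let $G$ be a finite
graph with vertex set $V(G)$. All objects are tame. As usual in dimension
three, we take them, and all ambient isotopies, to be smooth away from the
vertices of the embedded graph.

A {\em tangle} is a finite union of disjoint arcs, its {\em strings},
properly embedded in the oriented unit ball $B^3$. It is {\em trivial} if it
lies in a properly embedded disk. A {\em local move} is a pair $(T,S)$ of
tangles that join the same pairs of end points. We identify two local moves
if they correspond under an orientation preserving diffeomorphism of $B^3$,
up to isotopy of the tangles relative to $\partial B^3$.

A {\em trivialization} of $T=t_1\cup\cdots\cup t_r$ consists of disjoint
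disks $D_1,\dots,D_r\subset B^3$ with $\partial D_i=t_i\cup\gamma_i$, where
$\gamma_i=D_i\cap\partial B^3$ is an arc. Let $E_i\subset\partial B^3$ be a
small disk neighbourhood of $\gamma_i$. Cut $\partial E_i$ into two arcs, and
push their interiors slightly into $B^3$ to get arcs $\alpha_i$ and
$\beta_i$. The local moves
\[(S\cup\alpha_i,\ S\cup\beta_i)\qquad(i=1,\dots,r)\]
are the {\em band trivializations} of $(T,S)$. The {\em $A_1$-move} is the
crossing change. Once the $A_k$-moves are defined, a trivialization of $T$ is
fixed arbitrarily for each $A_k$-move $(T,S)$, and the resulting band
trivializations are the {\em $A_{k+1}$-moves}. For each $k$ there are
finitely many $A_k$-moves, and their tangles are trivial.

Let $f:G\to S^3$ be an embedding. A {\em site} on $f$ for a move $(T,S)$ is
an orientation preserving embedding
\[\varphi:B^3\longrightarrow S^3-f(V(G))\quad\mbox{with}\quad
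\varphi^{-1}(f(G))=T.\]
We write $f^\varphi$ for the result of replacing $\varphi(T)$ by
$\varphi(S)$, the map $f$ being unchanged elsewhere. It is determined up to
ambient isotopy. Such replacements by $A_k$-moves, together with ambient
isotopy, generate {\em $A_k$-equivalence}. The class of $f$ is written
$[f]_k$.

Two facts follow from the definitions. First, if $(T,S)$ is an $A_k$-move,
then so is $(S,T)$. This is clear for $k=1$, and for $k>1$ half a turn of an
annulus around $\partial E_i$ exchanges $\alpha_i$ and $\beta_i$. Second,
$[f]_{k+1}\subset[f]_k$. Indeed $\partial E_i$ bounds a disk in $B^3-T$, so
we can change $S$ to $T$, isotope $\alpha_i$ to $\beta_i$, and change $T$
back to $S$.

Let $(T,S)$ be an $A_k$-move and $\varphi:B^3\to S^3$ an orientation
preserving embedding. Then $\varphi(S\cup\gamma_1\cup\cdots\cup\gamma_r)$ is
a {\em link of type $k$}. Take such links $L_1,\dots,L_n$ whose balls
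$\varphi_j(B^3)$ are disjoint from each other and from $f(G)$. Join every arc
$\varphi_j(\gamma_i)$ by a band to an arc in $f(G-V(G))$. The bands must be
disjoint and must meet the graph and the balls only in their end arcs.
Replacing the two ends of every band by its two sides gives a {\em band sum}
of $f$ with $L_1,\dots,L_n$. For $X\subset\{1,\dots,n\}$, let $f_X$ be the
band sum that uses only the links $L_j$ with $j\in X$ and their bands.

From now on we fix $k\geq2$ and an $A_{k-1}$-equivalence class $\mathcal F$,
and we let $\mathcal G$ be the set of $A_k$-equivalence classes in
$\mathcal F$. An ambient isotopy invariant $v$ on $\mathcal F$, with values
in an abelian group, is a {\em finite type invariant of order $(n;k)$} if
\[\sum_{X\subset\{1,\dots,n+1\}}(-1)^{|X|}\,v(f_X)=0\]
for every $f\in\mathcal F$ and every band sum of $f$ with $n+1$ links of type
$k-1$.

\statement{Theorem 1.1}{{\rm(Taniyama--Yasuhara \cite[Theorem 1.1]{TY})}
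Two embeddings $f,g\in\mathcal F$ are $A_k$-equivalent if and only if
$v(f)=v(g)$ for every $A_k$-equivalence invariant $v$ that is of finite type
of order $(1;k)$.}

We obtain it from the next theorem, which contains Theorems 2.4 and 2.5 and
Proposition 2.6 of \cite{TY}. Finite generation is not stated there; for
$C_k$-moves of links it is due to Habiro \cite[Theorem 4.7]{Hab}.

\statement{Theorem 1.2}{Let $h\in\mathcal F$.
\begin{enumerate}
\item[{\rm(i)}] Any two elements of $\mathcal G$ are represented by band
sums of $h$ with links of type $k-1$, the balls and bands of one being
disjoint from those of the other.
\item[{\rm(ii)}] Taking the band sum with both families of links defines an
operation $+_h$ on $\mathcal G$. It makes $\mathcal G$ a finitely generated
abelian group with unit $[h]_k$, whose isomorphism class is independent of
$h$.
\item[{\rm(iii)}] The projection $\mathcal F\to(\mathcal G,+_h)$ is a finite
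type invariant of order $(1;k)$.
\end{enumerate}}

\heading{2. The Action of $A_{k-1}$-Moves on $A_k$-Equivalence Classes}

We use the following two classical theorems.

\medskip\noindent
{\em Disk theorem} \cite[Chapter 8]{Hir}. Any two orientation preserving
embeddings of $B^3$ in $S^3$ are ambient isotopic.

\medskip\noindent
{\em Isotopy extension with parameters} \cite{Cerf}, \cite{Pal}. Let $e_z$
$(z\in D^2)$ be a smooth family of embeddings of a compact manifold in $S^3$,
and let $*\in D^2$. Then there is a smooth family of diffeomorphisms $\Phi_z$
of $S^3$ with $\Phi_*=\mathrm{id}$ and $\Phi_z\circ e_*=e_z$.

\statement{Lemma 2.1}{Let $\varphi,\psi:B^3\to S^3$ be orientation preserving
embeddings that agree on a tangle $T$. Then there is an ambient isotopy $H_s$
$(0\leq s\leq1)$ that fixes $\varphi(T)$ pointwise and satisfies
$H_1\circ\psi=\varphi$.}

\pf By the disk theorem there is an ambient isotopy $K_s$, stationary near
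$s=0$ and $s=1$, with $K_1\circ\psi=\varphi$. Since $\varphi|_T=\psi|_T$, the
embeddings $K_s\circ\varphi|_T$ form a loop. We claim that this loop is
contractible in the space of embeddings of $T$.

The loop misses a point of $S^3$, so we may work in $\mathbb R^3$.
Parametrize each of the $r$ strings by $[-1,1]$, and let $p_i(s)$ and
$w_i(s)$ be the position and the tangent vector of the $i$th string at $0$.
Shrink the strings to $[-\varepsilon,\varepsilon]$ and straighten them by
linear interpolation. For small $\varepsilon$ this is a homotopy, through
embeddings, to the loop of segments
\[x\longmapsto p_i(s)+\varepsilon x\,w_i(s)\qquad(i=1,\dots,r).\]
Now $(p_i(s),w_i(s))_{i=1}^r$ is a loop in the complement in
$\mathbb R^{6r}$ of the linear subspaces $p_i=p_j$ $(i\neq j)$ and $w_i=0$.
These have codimension three, so the loop contracts in their complement. By
compactness, the segments stay disjoint during the contraction if
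$\varepsilon$ is small. This proves the claim.

Hence there is a smooth family of embeddings $e_z$ $(z\in D^2)$ with
$e_{z(s)}=K_s\circ\varphi|_T$, where $z(s)$ runs once round $\partial D^2$
from $*=z(0)=z(1)$. Extend it to $\Phi_z$ as above, and put
$H_s=\Phi_{z(s)}^{-1}\circ K_s$. Then $H_s$ fixes $\varphi(T)$ pointwise,
$H_0=\mathrm{id}$ and $H_1=K_1$. \fin

\medskip
We fix a model for each $A_{k-1}$-move $(T,S)$. After a diffeomorphism of
$B^3$, applied to $T$, $S$ and the trivialization together, the strings $t_i$
are short chords of the equatorial disk and the $D_i$ are the circular
segments that they cut off. Let $Y$ be the tree whose {\em legs} are the
straight segments from the centre of $B^3$ to the midpoints of the $t_i$.
We may take $E_i$ to be round. Then the flat disk spanning $\partial E_i$
misses $T$ and meets $Y$ in one point, on the $i$th leg.

Thus $B^3$ can be shrunk onto an arbitrarily thin regular neighbourhood $U$
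of $Y$, through embeddings $\rho_u:B^3\to B^3$ with $\rho_0=\mathrm{id}$ and
$\rho_u^{-1}(T)=T$. The ball $U=\rho_1(B^3)$ has one tube around each leg.
The end of the $i$th tube contains the short arc $\rho_1(t_i)\subset t_i$,
and
\begin{equation}\label{meridian}
\rho_1(\partial E_i)\mbox{ is a meridian of the $i$th tube.}
\end{equation}

In the rest of this section, a site means a site for one of these models. The
{\em pattern} of a site $\varphi$ on $f$ consists of the move $(T,S)$ and the
isotopy class of the embedding
\[f^{-1}\circ\varphi|_T:T\longrightarrow G-V(G).\]
This class records the edge on which each string lies, its direction, and the
order of the strings along each edge. So there are finitely many patterns,
and the set of possible patterns does not involve $f$. Moving $\varphi$
through sites on $f$ changes neither the pattern nor the ambient isotopy
class of $f^\varphi$.

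\statement{Lemma 2.2}{If $\varphi$ and $\psi$ are sites on $f$ with the same
pattern, then $[f^\varphi]_k=[f^\psi]_k$.}

\pf After sliding $\psi$ along the edges, we may assume that
$\varphi|_T=\psi|_T$. Take $H_s$ from Lemma 2.1 and put $f_s=H_s\circ f$.
Then $\varphi=H_1\circ\psi$ is a site on $f_1$, and
$f_1^\varphi=H_1\circ f^\psi$. So it suffices to compare $f_0^\varphi$ with
$f_1^\varphi$.

Identify $B^3$ with its image under $\varphi$. Then $f_s(G)=T\cup\Gamma_s$,
where $T$ is fixed and $\Gamma_s$ is the closure of $f_s(G)-T$. The set
$\Gamma_s$ never meets the ends of $Y$, and it misses $Y$ for $s=0,1$.
Perturb $H_s$, away from $T$ and from $s=0,1$, into general position. Then
$\Gamma_s$ meets $Y$ at only finitely many times, and at each of them one
strand passes transversely through the interior of one leg.

Choose $U$ so thin that $\Gamma_s$ misses $U$ except during short intervals
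around these times, in each of which one strand sweeps across a meridian disk
of one tube. Whenever $\Gamma_s$ misses $U$, the embedding $\rho_1$ is a site
on $f_s$, and we put $g_s=f_s^{\rho_1}$. The shrinking $\rho_u$ shows that
$g_0$ and $g_1$ are ambient isotopic to $f_0^\varphi$ and $f_1^\varphi$.

While $\Gamma_s$ stays outside $U$, the embedding $g_s$ changes by ambient
isotopy. Consider one of the short intervals. Up to isotopy outside $U$, its
effect is to take a strand running alongside one half of a meridian of a
tube, say the $i$th, and to lay it alongside the other half. Enlarge $U$ by a
thin collar that contains both positions. By (\ref{meridian}), the tangle of
$g_s$ in this ball changes from $S\cup\alpha_i$ to $S\cup\beta_i$, or the
reverse. This is a band trivialization of $(T,S)$, that is, an $A_k$-move.
Hence $[g_0]_k=[g_1]_k$. \fin

\statement{Lemma 2.3}{Let $f$ be an embedding, $a$ a pattern, and $W$ a
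finite union of disjoint balls in $S^3-f(V(G))$. Then $f$ has a site with
pattern $a$ that misses $W$.}

\pf Every edge of $f(G)$ has an initial segment that misses $W$. Choose
points $q_1,\dots,q_r$ in the interiors of these segments, on the edges and
in the order that $a$ prescribes. Since $S^3-(f(G)\cup W)$ is connected, we
can join the $q_i$ to a common point by the legs of an embedded tree that
misses $W$ and meets $f(G)$ only at the $q_i$, transversely. A thin
neighbourhood of this tree, with the $r$ arcs in which it meets $f(G)$, is a
copy of $(U,U\cap T)$ and hence of $(B^3,T)$. We can choose the
identification to preserve orientation and to make $t_i$ pass through $q_i$.
Half a turn of the end of the $i$th tube about its axis reverses the
direction of $t_i$, so the directions can be prescribed too. \fin

\medskip
For a pattern $a$ and $f\in\mathcal F$, choose a site $\varphi$ on $f$ with
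pattern $a$ and put
\[\tau_a[f]_k=[f^\varphi]_k.\]

\statement{Proposition 2.4}{The maps $\tau_a:\mathcal G\to\mathcal G$ are
well defined. The monoid $M$ that they generate under composition is an
abelian group, and it acts freely and transitively on $\mathcal G$.}

\pf The site exists by Lemma 2.3, and its choice does not matter by Lemma
2.2. An ambient isotopy of $f$ carries the site and the result along with it.
If $g$ is obtained from $f$ by an $A_k$-move in a ball $W$, choose $\varphi$
to miss $W$. Then $\varphi$ is also a site on $g$ with pattern $a$, and the
same move in $W$ turns $f^\varphi$ into $g^\varphi$. So $\tau_a$ is well
defined.

Given patterns $a$ and $b$, Lemma 2.3 provides disjoint sites on $f$ with
these patterns. Performing both moves gives a representative of both
$\tau_a\tau_b[f]_k$ and $\tau_b\tau_a[f]_k$. So $M$ is commutative.

The reverse of an $A_{k-1}$-move is an $A_{k-1}$-move. Hence any element of
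$\mathcal F$ is obtained from any other by ambient isotopies and steps
$f\mapsto f^\varphi$. So $Mx=\mathcal G$ for every $x\in\mathcal G$.

The rest is formal. If $m,m'\in M$ and $mx=m'x$ for one $x$, then
$m(nx)=nmx=nm'x=m'(nx)$ for all $n\in M$, so $m=m'$. Given $m\in M$, choose
$n\in M$ with $n(mx)=x$. Then $nm=\mathrm{id}$ by what we have just shown.
\fin

\medskip
\pf[Proof of Theorem 1.2] We first express band sums in terms of sites. Take
a band sum of $f\in\mathcal F$ with links $L_1,\dots,L_n$ of type $k-1$. Push
$f$ along all the bands and across the disks $\varphi_j(D_i)$. This gives an
ambient isotopic embedding $f'$ on which $\varphi_1,\dots,\varphi_n$ are
disjoint sites. The pattern $a_j$ of $\varphi_j$ depends only on $L_j$ and
its bands. Performing the moves with $j\in X$ on $f'$, and retracting the
other strings again, gives $f_X$. Therefore
\begin{equation}\label{product}
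[f_X]_k=\Bigl(\prod_{j\in X}\tau_{a_j}\Bigr)[f]_k.
\end{equation}
Every finite list of patterns arises from some band sum of $f$. To see this,
choose disjoint sites with these patterns by Lemma 2.3, and pull their
strings back across the disks and slightly out of the balls. The tracks
outside the balls are the bands, and the base is ambient isotopic to $f$.

By Proposition 2.4, the map $\theta:M\to\mathcal G$ given by
$\theta(m)=m[h]_k$ is a bijection. Write two elements of $M$ as products of
maps $\tau_a$, and realize the combined list of patterns by a band sum of
$h$. By (\ref{product}) this proves (i).

If two band sums of $h$ with disjoint balls and bands represent $\theta(m)$
and $\theta(m')$, then by (\ref{product}) the combined band sum represents
$\theta(mm')$. So $+_h$ is well defined, and $\theta$ is an isomorphism from
$M$ to $(\mathcal G,+_h)$. The group $M$ is generated by the finitely many
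$\tau_a$, and its definition does not involve $h$. This proves (ii).

Finally, take a band sum of $f\in\mathcal F$ with two links, and let
$[f]_k=\theta(m)$. By (\ref{product}), the classes of $f_\emptyset$,
$f_{\{1\}}$, $f_{\{2\}}$ and $f_{\{1,2\}}$ are the images under $\theta$ of
\[m,\qquad\tau_{a_1}m,\qquad\tau_{a_2}m,\qquad\tau_{a_1}\tau_{a_2}m.\]
The product of the outer two equals the product of the inner two. This is
(iii). \fin

\medskip
\pf[Proof of Theorem 1.1] An $A_k$-equivalence invariant agrees on
$A_k$-equivalent embeddings by definition. Conversely, by Theorem 1.2(iii)
the projection $f\mapsto[f]_k$ is one of the invariants $v$ in the statement.
So if they all agree on $f$ and $g$, then $[f]_k=[g]_k$. \fin

\heading{3. Generalized $A_k$-Moves}

Let $(T_0,S_0)$ be a local move between trivial tangles that is equivalent to
$(S_0,T_0)$. In \cite[Section 4]{TY}, the {\em $A_k(T_0,S_0)$-moves} and the
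corresponding finite type invariants are defined as in Section 1, with
$(T_0,S_0)$ in place of the crossing change. Our proof used only that there
are finitely many $A_{k-1}$-moves, that they are closed under reversal, and
that the $A_k$-moves are their band trivializations. The number of strings
played no role. So the same proof gives the following, which contains
Theorems 4.1--4.3 of \cite{TY}.

\statement{Theorem 3.1}{Theorems $1.1$ and $1.2$ hold for
$A_k(T_0,S_0)$-moves. \fin}

\end{document}
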